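# Photon-counting scaling in lossy interferometry by seeded amplification of single photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplifying a single-photon probe before an inefficient detector makes the phase sensitivity independent of the detector efficiency. However, if the photon reaches the amplifier with probability $p$, known linear-amplifier schemes reduce its Fisher information from $p$ to order $p^2$. We show that this penalty is not inherent to linear amplification. When the idler modes are seeded with a random entangled state, a parametric amplifier followed by heterodyne detection acts exactly as an on/off photon counter with a noisy readout. At high gain the Fisher information per probe approaches $0.157\,p$ for any detector efficiency, without feed-forward or postselection. No Gaussian receiver, even an adaptive and collective one, exceeds $2p^2$. We also determine, up to absolute constants, the optimum over all seeds as a function of the losses, the gain and the number of jointly amplified probes.

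---

The precision of an optical phase measurement is limited by the photons that are lost as much as by the photons that are sent [1,2]. Losses at the detection stage can be counteracted by amplifying the field before it is detected [1,3]. For coherent and squeezed probes this technique is well established [4–6]. The single-photon case, relevant to minimally invasive sensing, was addressed by Vitelli *et al.* [7]. They showed that phase-covariant amplification gives a sensitivity which, at high gain, no longer depends on the detector efficiency. Their Fisher information is however quadratic in the probability $p$ that the probe reaches the amplifier, whereas an ideal photon counter gives a linear dependence.

The same quadratic penalty is a well-known limitation of Gaussian measurements on weak incoherent light [8–12]. Joint Gaussian measurements can outperform separate ones [13,14], but do not remove it. Known remedies require a non-Gaussian operation on the signal, applied either directly [11,15–17] or through ancillas and feed-forward [18]. This leaves the question of whether a fixed linear amplifier can do better than $p^2$.

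In this work we show that it can. We keep the probe of Ref. [7] and a Gaussian amplifying interaction, and we inject into the idler ports a state that is prepared in advance and is independent of the phase. The Fisher information becomes linear in $p$, so the improvement over Ref. [7] and over every Gaussian receiver grows without bound as $p\to0$. We then prove that the scheme is optimal up to a constant factor among all seeds.

Three known ideas enter the construction. A linear amplifier with an arbitrary idler state measures a generalized Husimi function [19,20]. Our seeds are drawn from the Scrooge ensemble [21,22]. The data are analyzed as in cross-entropy benchmarking [23]. Randomized measurements have also been studied in metrology [24], where on single copies they fail for states with a small eigenvalue carrying the information. Here this difficulty is avoided by acting on blocks of probes.

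Let us recall the setting of Ref. [7]. Each of $N$ photons acquires a phase $\varphi$ and reaches the amplifier in the state

$$
\hat\rho_\varphi=(1-p)|0\rangle\langle0|+p|\varphi\rangle\langle\varphi|,\qquad |\varphi\rangle=\frac{|H\rangle+e^{i\varphi}|V\rangle}{\sqrt2}. \tag{1}
$$

The efficiency of everything that follows the amplifier is $\eta$. We write the sensitivity as $S=1/\Delta\varphi=\sqrt{NF}$, where $F$ is the Fisher information per probe. As usual, this refers to many repetitions around a chosen working point. The quantum Fisher information of Eq. (1) is $p$. Direct detection gives $F=\eta p$, and the enhancement is $E=F/(\eta p)$. The high-gain result of Ref. [7] is

$$
F=\frac{p^2}{2p+1},\qquad E=\frac{p}{\eta(2p+1)}. \tag{2}
$$

For $\eta<1/3$ it gives an advantage only above the critical value $p_{crit}=\eta/(1-2\eta)$.

In our scheme each signal mode $\hat a$ enters a nondegenerate amplifier with its own idler mode $\hat b$. The output is $\hat c=\hat a\cosh g+\hat b^\dagger\sinh g$, and we set $\bar n=\sinh^2g$. Heterodyne detection with efficiency $\eta$ records

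$$
Y=\frac{\sqrt\eta\,\hat c+\sqrt{1-\eta}\,\hat e_1+\hat e_2^\dagger}{\sqrt{\eta\bar n}}=\hat a'+\hat b^\dagger,\qquad 
\hat a'=\kappa\hat a+\frac{\sqrt{1-\eta}\,\hat e_1+\hat e_2^\dagger}{\sqrt{\eta\bar n}}, \tag{3}
$$

where $\hat e_{1,2}$ are vacuum modes and $\kappa^2=1+1/\bar n$. Since $[\hat a',\hat a'^\dagger]=1$, the map $\hat a\to\hat a'$ is a quantum channel. It turns a coherent state $|\beta\rangle$ into a thermal state displaced by $\kappa\beta$, with thermal occupation

$$
\nu=\frac1{\eta\bar n},\qquad 1\le\kappa^2\le1+\nu .
$$

The detection losses enter only through $\nu$, which vanishes at high gain.

Let $\hat\sigma$ be the joint state of the modes $\hat a'$. The outcome $\alpha=-Y$ has the density [19,20]

$$
P(\alpha)=\langle\psi|\hat D(\alpha)\,\hat\sigma\,\hat D^\dagger(\alpha)|\psi\rangle , \tag{4}
$$

where $\hat D$ is the displacement operator. Phase-space integrals are taken throughout with the measure $d^2\alpha/\pi$ per mode. The *seed* $|\psi\rangle$ is the idler state, up to parity and complex conjugation in the Fock basis.

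We now choose the seed for $M$ modes. Let $\hat\tau=(1-x)^Mx^{\hat n}$ be a thermal state, with $0<x<1$, total photon number $\hat n$ and Fock-basis eigenvalues $\tau_{\mathbf k}$. Define

$$
|\psi\rangle=\sum_{\mathbf k}\sqrt{\tau_{\mathbf k}}\,\gamma_{\mathbf k}|\mathbf k\rangle , \tag{5}
$$

where the $\gamma_{\mathbf k}$ are independent standard complex Gaussian numbers. The seed is the normalized vector, drawn from this Gaussian law reweighted by $\langle\psi|\psi\rangle$. On average the idlers are thermal, with $x/(1-x)$ photons per mode, but the drawn vector is known to the experimenter. From each shot we retain one number, the speckle intensity of the vector (5) at the recorded point:

$$
s=\frac{|\langle\alpha|\psi\rangle|^2}{\langle\alpha|\hat\tau|\alpha\rangle}.
$$

**For every $M$-mode state $\hat\sigma$, the density of $s$ is exactly**

$$
P(s)=v\,se^{-s}+(1-v)\,e^{-s},\qquad v=\mathrm{Tr}\big[\hat\sigma(1-x)^{\hat n}\big]. \tag{6}
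$$

Here $v$ is the probability that a counter of efficiency $x$, exposed to all $M$ modes, does not click. The amplifier is thus equivalent to that counter, followed by a readout which draws $s$ from $se^{-s}$ when there is no click and from $e^{-s}$ otherwise. The effective efficiency is set by the energy of the seed and not by $\eta$.

To prove Eq. (6), note that the reweighting cancels the normalization of the seed. The joint density of $(\psi,\alpha)$, relative to the Gaussian law, is therefore $\langle\psi|\hat X|\psi\rangle$ with $\hat X=\hat D(\alpha)\hat\sigma\hat D^\dagger(\alpha)$. Fix $\alpha$ and put

$$
\xi=\frac{\langle\alpha|\psi\rangle}{\sqrt{\langle\alpha|\hat\tau|\alpha\rangle}},\qquad |u\rangle=\frac{\hat\tau|\alpha\rangle}{\sqrt{\langle\alpha|\hat\tau|\alpha\rangle}} .
$$

Under the Gaussian law $\xi$ is a standard complex Gaussian, so $s=|\xi|^2$ has density $e^{-s}$. The vector $|\psi\rangle-\xi|u\rangle$ is independent of $\xi$, with zero mean and covariance $\hat\tau-|u\rangle\langle u|$. Hence

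$$
P(s)=e^{-s}\int\Big\{\mathrm{Tr}[\hat\tau\hat X]+(s-1)\langle u|\hat X|u\rangle\Big\}. \tag{7}
$$

The first term integrates over $\alpha$ to one. For the second we use

$$
\hat\tau|\alpha\rangle=(1-x)^Me^{-(1-x^2)|\alpha|^2/2}|x\alpha\rangle,\qquad \langle\alpha|\hat\tau|\alpha\rangle=(1-x)^Me^{-(1-x)|\alpha|^2}.
$$

With $\beta=-(1-x)\alpha$, these give

$$
\langle u|\hat X|u\rangle=(1-x)^Me^{-x|\beta|^2/(1-x)}\langle\beta|\hat\sigma|\beta\rangle .
$$

The Jacobian of the change of variable is $(1-x)^{-2M}$, and $\int e^{-x|\beta|^2/(1-x)}|\beta\rangle\langle\beta|=(1-x)^{\hat n+M}$. The second integral therefore equals $v$, which proves Eq. (6).

We apply this result to $M$ probes, sending to the amplifier their modes with polarization $\vec\pi_-=(\vec\pi_H-\vec\pi_V)/\sqrt2$. Each of these modes contains a photon with probability $p\sin^2(\varphi/2)$. Evaluating the channel (3) on coherent states shows that its adjoint maps the single-mode operator $(1-x)^{\hat n}$ to $(1+x\nu)^{-1}(1-y)^{\hat n}$, with $y=x\kappa^2/(1+x\nu)$. Therefore

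$$
v=\left(\frac{1-d}{1+x\nu}\right)^M,\qquad d=yp\sin^2\frac\varphi2 . \tag{8}
$$

The Fisher information of Eq. (6) with respect to $\ln v$ is

$$
I(v)=\int_0^\infty\frac{e^{-s}\,ds}{1-v+vs}-1=(1+r)e^rE_1(r)-1,\qquad r=\frac1v-1,
$$

where $E_1$ is the exponential integral. Since $(\partial_\varphi d)^2=d(yp-d)$, the information per probe is exactly

$$
F=\frac{M\,d\,(yp-d)}{(1-d)^2}\,I(v). \tag{9}
$$

A convenient working point is $v=5/7$. Let $\lambda_0=\ln(7/5)\simeq0.336$ and $c_0=\lambda_0I(5/7)\simeq0.157$. **Whenever $M\nu<\lambda_0<Myp$, this working point exists and gives**

$$
F\ \ge\ c_0\left(1-\frac{M\nu}{\lambda_0}\right)\left(yp-\frac{\lambda_0}{M}\right),\qquad y\ge\frac{x}{1+\nu}. \tag{10}
$$

Indeed, $v=5/7$ means $-M\ln(1-d)=\lambda_0-M\ln(1+x\nu)$. This implies $d\le\lambda_0/M<yp$ and $Md/(1-d)\ge\lambda_0-M\nu$, and substitution in Eq. (9) gives Eq. (10). The randomness is not essential: $F$ is at most the average over seeds of the information in the full record, so some fixed seed performs at least as well at this working point.

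Taking $M\gg1/p$, $\eta\bar n\gg M$ and $x\to1$, we obtain for every $p$ and every $\eta>0$

$$
F\to c_0\,p,\qquad E\to\frac{c_0}{\eta}. \tag{11}
$$

The enhancement no longer depends on $p$, and for $\eta<c_0$ there is no critical value of $p$. The improvement over Eq. (2) is the factor $c_0(2p+1)/p$. This equals $1.36$ at the value $p=0.15$ of the experiment in Ref. [7], and $16$ at $p=0.01$. The limits need not be reached: for $p=0.01$, $M=300$, $x=0.9$ and $\nu=10^{-4}$, Eq. (10) gives $F>1.1\times10^{-3}$, more than eleven times Eq. (2).

For comparison, any receiver built from Gaussian states, Gaussian operations and homodyne detection obeys

$$
F\le2p^2, \tag{12}
$$

even with feed-forward and joint processing of all the probes (Supplementary Information, Sec. II). Equation (11) exceeds this bound for all $p<0.078$. For $p\gtrsim0.2$, ordinary preamplified homodyne detection [3] is preferable to the seed (5). As shown in the same section, it exceeds Eq. (2) at every $p$.

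We now turn to the optimality of the scheme. Let $F^*_M$ be the supremum of the information per probe in the full record (4), over all pure or mixed seeds on the $2M$ idler modes associated with $M$ probes. It does not depend on $\varphi$, because a polarization rotation can be absorbed in the seed. **There is an absolute constant $c_1>0$ such that, for all $M\ge1$, $0<p\le1$ and $0\le\nu\le1$,**

$$
c_1\,\Phi\le F_M^*\le240\,\Phi,\qquad \Phi=Mp^2\ln\left[1+\frac1{M(p+\nu)}\right]. \tag{13}
$$

The proof is given in Sec. I of the Supplementary Information. The lower bound is attained with one photon per idler mode on average. At infinite gain ($\nu=0$), any Gaussian unitary on the probe modes can also be absorbed in the seed, so the upper bound covers phase-sensitive preamplification as well.

Equation (13) identifies what linear scaling requires. If the probes are amplified one at a time, the best seed gives order $p^2\ln(1/p)$ at infinite gain. This already exceeds every Gaussian receiver as $p\to0$, but it is not linear. Linear scaling is obtained if and only if $M\gtrsim1/p$ and $\eta\bar n\gtrsim1/p$. The block size and gain of our scheme are thus of the smallest possible order.

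The cost lies in the seed, a non-Gaussian entangled state of order $1/p$ modes, for which we give no efficient preparation. It must also be delivered with little loss. If each idler is injected with transmission $T$, rescaling Eq. (3) by $1/\sqrt T$ shows that all our formulas hold with

$$
\kappa^2=\frac{1+1/\bar n}{T},\qquad \nu=\frac{1-T}{T}+\frac1{\eta T\bar n}.
$$

One therefore needs $1-T\lesssim p$. We have also not determined the best constant in Eq. (11), which lies between $c_0$ and one.

In conclusion, the quadratic loss of information in amplified single-photon interferometry is a property of the idler state and not of linear amplification. A random seed turns a parametric amplifier and an arbitrarily inefficient heterodyne detector into a noisy photon counter, which retains a fixed fraction of the quantum Fisher information however small $p$ is. Since Eq. (6) holds for any input, the method extends to other weak signals, such as thermal light (Supplementary Information, Sec. III).

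---

# Supplementary Information

## I. Optimality of the protocol

In this section we prove Eq. (13). We write $\epsilon=p+\nu$ and $q=1-p$.

### A. Lower bound from the random seed

Take $x=1/2$, $\varphi=\pi/2$ and sub-blocks of $M'=\min(M,\lceil1/\epsilon\rceil)$ probes, with independent seeds. Then $1/3\le y\le2/3$ and $d=yp/2$, so Eq. (8) gives

$$
\lambda=-\ln v\le M'(2d+\nu)\le M'\epsilon\le3 .
$$

The ratio $I(e^{-\lambda})/\ln(1+1/\lambda)$ is continuous and positive on $(0,3]$. It tends to one as $\lambda\to0$, because $E_1(r)\sim\ln(1/r)$. It is therefore at least some $c'>0$, and Eq. (9) gives, in each sub-block,

$$
F\ge\frac{c'}{36}\,M'p^2\ln\left(1+\frac1{M'\epsilon}\right).
$$

If $M'=M$, this is the desired bound. Otherwise $1\le M'\epsilon\le3$, and

$$
M'\ln\left(1+\frac1{M'\epsilon}\right)\ge\frac{\ln(4/3)}{\epsilon}\ge\ln(4/3)\,M\ln\left(1+\frac1{M\epsilon}\right).
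$$

Complete sub-blocks contain at least half of the probes. Hence we may take $c_1=c'\ln(4/3)/72$.

### B. An inequality for Husimi functions

For a normalized single-mode vector $|\psi\rangle$, let $Q_k(\alpha)=|\langle k|\hat D^\dagger(\alpha)|\psi\rangle|^2$. Each $Q_k$ integrates to one. We show that, for every $\mu>0$,

$$
\int\frac{Q_1^2}{Q_0+\mu Q_1}\le10\ln\left(1+\frac1\mu\right)+4 . \tag{S1}
$$

Norm convergence of $|\psi\rangle$ implies pointwise convergence of $Q_0$ and $Q_1$. By Fatou's lemma it thus suffices to consider finite superpositions of Fock states. Then $\langle\alpha|\psi\rangle=e^{-|\zeta|^2/2}f(\zeta)$, with $\zeta=\alpha^*$ and $f$ a polynomial. With $\partial=\partial/\partial\zeta$, define

$$
w=\frac{f'}{f}-\zeta^*,\qquad W=\partial w+w^2,\qquad t=|w|^2 .
$$

The identity $\sqrt{k!}\,\langle k|\hat D^\dagger|\psi\rangle=e^{-|\zeta|^2/2}(\partial-\zeta^*)^kf$ gives $Q_1=Q_0t$ and $2Q_2=Q_0|W|^2$. Denoting averages with weight $Q_0$ by brackets, we have $\langle t\rangle=1$ and $\langle|W|^2\rangle=2$. Away from the zeros of $f$,

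$$
\partial Q_0=Q_0w,\qquad \partial w^*=\bar\partial w=-1,\qquad \partial t=w^*W-tw-w. \tag{S2}
$$

We first bound $\langle t|W|\rangle$. Let $R=\sqrt{Q_0}$ and $\Delta=4\partial\bar\partial$. Equation (S2) gives $(\Delta+2)R=tR$. This also holds in the sense of distributions, since $\nabla R$ is bounded near the finitely many zeros of $f$.

Inserting the coherent-state resolution of the identity in $\langle2|\hat D^\dagger|\psi\rangle$ gives $R|W|\le K*R$, where $K(\zeta)=|\zeta|^2e^{-|\zeta|^2/2}$ and $*$ denotes convolution. Direct differentiation yields

$$
(\Delta+2)K=(|\zeta|^2-2)^2e^{-|\zeta|^2/2},
$$

a nonnegative function whose integral is $8$. Integration by parts and Young's inequality then give

$$
\langle t|W|\rangle\le\int[(\Delta+2)R]\,(K*R)=\int R\,\big\{[(\Delta+2)K]*R\big\}\le8\int R^2=8. \tag{S3}
$$

Next let $\ell(t)=\ln[1+1/(\mu t)]$ and $G(t)=t\,\ell(t)$. Then

$$
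G'=\ell-\frac1{1+\mu t}\in[0,\ell],\qquad tG-t^2G'=\frac{t^2}{1+\mu t}.
$$

By Eq. (S2),

$$
\partial\big(Q_0w^*G\big)=Q_0\big[tG-G+G'\,(w^{*2}W-t^2-t)\big].
$$

Since $0\le G\le1/\mu$, all the terms on the right are integrable. The function $Q_0w^*G$ is $C^1$ away from the zeros of $f$, and its modulus is at most $\sqrt{Q_0Q_1}/\mu$. There are thus no boundary terms at those zeros or at infinity, and the left side integrates to zero. It follows that

$$
\left\langle\frac{t^2}{1+\mu t}\right\rangle=\big\langle G+tG'-G'w^{*2}W\big\rangle\le\big\langle(2+|W|)\,t\,\ell(t)\big\rangle .
$$

Finally,

$$
t\,\ell(t)\le t\ln(1+1/\mu)+t\ln(1+1/t)\le t\ln(1+1/\mu)+1 .
$$

By Eq. (S3) and $\langle|W|\rangle\le\sqrt2$, the average above is at most $10\ln(1+1/\mu)+2+\sqrt2$. This proves Eq. (S1).

The inequality also holds for a multimode seed, with $Q_0=|\langle\alpha|\psi\rangle|^2$ and with $Q_1$ replaced by $Q_i=|\langle1_i|\hat D^\dagger|\psi\rangle|^2$ for any mode $i$. To see this, project all the other modes on coherent states and apply Eq. (S1) to the resulting single-mode vector. The left side is proportional to the squared norm of that vector, and these squared norms integrate to one.

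### C. Upper bound for arbitrary seeds

By convexity of the Fisher information, we may take the seed to be pure. The channel (3) is a loss of transmission $\kappa^2/(1+\nu)$ followed by a quantum-limited amplifier of gain $1+\nu$. The loss only lowers $p$, and $\Phi$ is increasing in $p$. It therefore suffices to treat the amplifier alone.

Put $z=\nu/(1+\nu)$. Denote by $\parallel$ the polarization of $|\varphi\rangle$ and by $\perp$ the orthogonal one. One amplified probe is diagonal in the corresponding Fock basis, with eigenvalues

$$
\sigma_{kl}=(1-z)^2z^{k+l-1}\big[qz+p(1-z)k\big],
$$

understood by continuity at $z=0$. A change of $\varphi$ is a polarization rotation. Its generator couples $(k,l)$ to $(k-1,l+1)$, with a matrix element of modulus $\frac12\sqrt{k(l+1)}$. The $m$-photon sector thus contributes to the quantum Fisher information

$$
h_m=\sum_{\substack{k+l=m\\k\ge1}}k(l+1)\frac{(\sigma_{kl}-\sigma_{k-1,l+1})^2}{\sigma_{kl}+\sigma_{k-1,l+1}}\le\binom{m+2}{3}(1-z)^4z^{m-1}H ,
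$$

where

$$
H=\frac{p^2}{2qz+p(1-z)}=\frac{(1+\nu)p^2}{p+2q\nu}\le\frac{4p^2}{\epsilon}.
$$

The last step uses $p+2q\nu\ge\epsilon/2$, valid for $\nu\le1$. Summing the binomial series gives

$$
\sum_{m\ge1}h_m\le H,\qquad \sum_{m\ge2}h_m\le\big[1-(1-z)^4\big]H\le4zH. \tag{S4}
$$

If $M\epsilon\ge1/2$, then $\Phi\ge Mp^2/(1+M\epsilon)\ge p^2/(3\epsilon)$. Hence $F_M^*\le H\le12\,\Phi$.

Suppose now that $M\epsilon<1/2$, so that $q>1/2$. The state of the block is a direct sum over the photon numbers of the individual probes, with weights independent of $\varphi$. Since $\int(\partial_\varphi P)^2/P$ is subadditive in $P$, we may bound separately the terms with at least two photons in total and those with at most one.

For the terms with at least two photons we use their quantum Fisher information, which is additive over the probes. Since $1-\sigma_{00}\le2\epsilon$ and $z\le\epsilon$, Eq. (S4) bounds their contribution by

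$$
M\Big[h_1\big(1-\sigma_{00}^{M-1}\big)+\sum_{m\ge2}h_m\Big]\le MH\epsilon\,(2M+2)\le16M^2p^2. \tag{S5}
$$

The remaining part of the state is

$$
\sigma_{00}^M\Big[|0\rangle\langle0|+\sum_{j=1}^M\big(\mu\,|1_{j\parallel}\rangle\langle1_{j\parallel}|+z\,|1_{j\perp}\rangle\langle1_{j\perp}|\big)\Big],\qquad \mu=z+\frac{p(1-z)}q .
$$

Here $\mu\ge\epsilon/2$ and $\mu-z\le2p$. With a suitable phase convention, the derivative of this operator is

$$
\frac12\sigma_{00}^M(\mu-z)\sum_j\big(|1_{j\parallel}\rangle\langle1_{j\perp}|+\text{h.c.}\big).
$$

Let $B_\parallel=\sum_jQ_{j\parallel}$, $B_\perp=\sum_jQ_{j\perp}$ and $B=B_\parallel+B_\perp$. The contribution $P_0$ of this part to the density (4) satisfies

$$
P_0\ge\sigma_{00}^M(Q_0+\mu B_\parallel),\qquad |\partial_\varphi P_0|\le2p\,\sigma_{00}^M\sqrt{B_\parallel B_\perp},
$$

the second by the Cauchy–Schwarz inequality. Therefore

$$
\frac{(\partial_\varphi P_0)^2}{P_0}\le\frac{4p^2B_\parallel B_\perp}{Q_0+\mu B_\parallel}\le\frac{4p^2B^2}{Q_0+\mu B}\le8Mp^2\sum_{i=1}^{2M}\frac{Q_i^2}{Q_0+2M\mu\,Q_i}.
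$$

The last step is Jensen's inequality for the convex function $b\mapsto b^2/(Q_0+2M\mu b)$.

We now apply Eq. (S1) to each of the $2M$ terms, using $2M\mu\ge M\epsilon$. With $L=\ln[1+1/(M\epsilon)]>1$, the integral is at most $16M^2p^2(10L+4)$. Adding Eq. (S5) and dividing by $M$ gives

$$
F_M^*\le16Mp^2(10L+5)\le240\,\Phi ,
$$

which completes the proof of Eq. (13).

## II. Comparison with Gaussian receivers

In this section we derive Eq. (12) and the homodyne benchmark. The Wigner function of the state (1) equals that of the vacuum multiplied by $1-2p+2p|w_\parallel|^2$. Here $w_\parallel$ and $w_\perp$ are the rescaled field amplitudes, which in the vacuum are independent standard complex Gaussians.

For $p\le1/2$ this function is nonnegative. The outcomes of any protocol made of Gaussian ancillas, Gaussian operations, homodyne detection and feed-forward can then be reproduced by sampling the input Wigner function and processing the sample classically, without knowledge of $\varphi$ [25]. The information per probe is thus at most that of the Wigner function.

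The derivative of the factor above is $2p\,\mathrm{Re}(w_\parallel^*w_\perp)$. Averaging its square over $w_\perp$ gives

$$
F\le2p^2\int_0^\infty\frac{t\,e^{-t}\,dt}{1-2p+2pt}\le2p^2 ,
$$

where the second step follows from the concavity of $t/(1-2p+2pt)$. For $p>1/2$, Eq. (12) follows from $F\le p$.

For homodyne detection, measure both polarizations with a common phase, chosen so that the two one-photon wave functions are real. The outcome density is that of the vacuum multiplied by $q+pX_\parallel^2$, where $X_\parallel$ and $X_\perp$ are standard real Gaussians in the vacuum. The derivative of this factor is $pX_\parallel X_\perp$. With brackets now denoting the Gaussian average,

$$
F_{hom}=p^2\left\langle\frac{X_\parallel^2}{q+pX_\parallel^2}\right\rangle>\frac{p^2}{\big\langle X_\parallel^2(q+pX_\parallel^2)\big\rangle}=\frac{p^2}{2p+1},
$$

by the Cauchy–Schwarz inequality. This information equals one at $p=1$, but it is only of order $p^2$ for small $p$.

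## III. Extension to weak thermal light

Consider thermal modes with an unknown occupation $\theta\ll1$, at infinite gain. Photon counting gives an information $\simeq1/\theta$ per mode. In Eq. (6) we now have $v=(1+x\theta)^{-M}$, so the information per mode is $Mx^2I(v)/(1+x\theta)^2$. For $M\simeq\lambda_0/(x\theta)$ and $x\to1$, this is asymptotic to $c_0/\theta$.

Conversely, for any pure seed the record (4) is distributed as $\alpha_0+\sqrt\theta\,\beta$, where $\alpha_0$ has density $Q_0$ and $\beta$ is an independent standard complex Gaussian vector. Revealing $\beta$ can only increase the information. It is therefore at most

$$
\frac1{8\theta}\int\frac{|\nabla Q_0|^2}{Q_0}=\frac1{2\theta}\sum_{i=1}^M\int Q_i=\frac M{2\theta},
$$

where we used Eq. (S2) in each mode. Mixed seeds obey the same bound by convexity. For weak thermal light, the best seeded amplifier thus retains between $15.7\%$ and $50\%$ of the photon-counting information.
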